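\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\intRN}{\int_{\R^N}}
\newcommand{\Ie}{I_\e}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\wlimit}{\rightharpoonup}
\DeclareMathOperator{\cupl}{cupl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tail}{tail}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the multiplicity of semiclassical states\\
concentrating at a potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

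\begin{abstract}
We study the equation
\[
 -\e^2\Delta v+V(x)v=f(v),\quad v>0,\quad v\in H^1(\R^N),
\]
for a continuous nonlinearity $f$ of Berestycki--Lions type. Let $K$ be the
set of minimum points of $V$ in a bounded potential well. Cingolani, Jeanjean
and Tanaka proved that for small $\e>0$ there are at least $\cupl(K)+1$
solutions, which concentrate at $K$ as $\e\to0$. We give a short proof of this
theorem under the same assumptions. It uses one ordinary pseudo-gradient flow
of the original functional. No penalization, tail minimizing operator,
a priori estimate on the family of limit solutions or relative category is
needed.
\end{abstract}

\section{Introduction}\label{section:1}

Standing waves of the nonlinear Schr\"odinger equation
\[
 i\e\,\partial_t\psi+\e^2\Delta\psi-V(x)\psi+f(\psi)=0
\]
are governed, once their frequency is absorbed in the potential, by the
elliptic problem
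\begin{equation}\label{eq:v}
 -\e^2\Delta v+V(x)v=f(v),\quad v>0,\quad v\in H^1(\R^N).
\end{equation}
The semiclassical regime is that of small $\e>0$. In terms of $u(x)=v(\e x)$
the problem reads
\begin{equation}\label{eq:u}
 -\Delta u+V(\e x)u=f(u),\quad u>0,\quad u\in H^1(\R^N),
\end{equation}
and near a point $x_0/\e$ it resembles the autonomous equation
\begin{equation}\label{eq:limit}
 -\Delta U+aU=f(U),\quad U\in H^1(\R^N),
\end{equation}
with $a=V(x_0)$. We take $N\ge3$ and a potential with a well:
\begin{itemize}
\item[(V1)] $V$ is continuous and $\underline V=\inf_{\R^N}V>0$.
\item[(V2)] For some bounded domain $\Omega\subset\R^N$,
 $m_0=\inf_\Omega V<\inf_{\partial\Omega}V$.
\end{itemize}
The bottom of the well, $K=\{x\in\Omega;\,V(x)=m_0\}$, is then compact and
nonempty.

Concentrating solutions have been constructed in two ways. The
finite-dimensional reduction of Floer and Weinstein \cite{FlWe} needs
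nondegenerate solutions of \eqref{eq:limit}. The variational method of
Rabinowitz \cite{R}, localized by del Pino and Felmer \cite{DF}, does not.
Byeon and Jeanjean \cite{BJ} obtained by a variational argument one solution
concentrating at $K$, assuming only the following conditions of
Berestycki--Lions type \cite{BL}:
\begin{itemize}
\item[(f1)] $f\in C(\R,\R)$.
\item[(f2)] $f(0)=0$ and $f(\xi)/\xi\to0$ as $\xi\to0$.
\item[(f3)] $f(\xi)/\xi^p\to0$ as $\xi\to\infty$, for some
 $p\in(1,\frac{N+2}{N-2})$.
\item[(f4)] $F(\xi_0)>\frac12m_0\xi_0^2$ for some $\xi_0>0$, where
 $F(\xi)=\int_0^\xi f$.
\end{itemize}

For power nonlinearities, the number of solutions was related to the topology
of $K$ by Cingolani and Lazzo \cite{CL}, who used the Nehari manifold, and by
Ambrosetti, Malchiodi and Secchi \cite{AMS}, who used a reduction. Neither tool
is available under (f1)--(f4). In this generality Cingolani, Jeanjean and
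Tanaka proved the following result, of which we give a simpler proof.

\begin{theorem}[\cite{CJT}]\label{main}
Let $N\ge3$, let $V$ be bounded and satisfy (V1)--(V2), and let $f$ satisfy
(f1)--(f4). For every small $\e>0$, problem \eqref{eq:v} has at least
$\cupl(K)+1$ positive solutions, and they concentrate in $K$ as $\e\to0$.
Here $\cupl(K)$ is the cup-length of $K$ in Alexander--Spanier cohomology over
a field $\F$.
\end{theorem}

\begin{remark}\label{concen}
Concentration has the same meaning as in \cite{CJT}. If $v_\e$ is any of these
solutions and $x_\e$ is any of its maximum points, then $\dist(x_\e,K)\to0$.
Along subsequences, $v_\e(x_\e+\e\,\cdot)$ tends uniformly to a positive least
energy solution of \eqref{eq:limit} with $a=m_0$. Moreover
$v_\e(x)\le C\exp(-c|x-x_\e|/\e)$ with $c,C>0$ independent of $\e$.
\end{remark}

The proof in \cite{CJT} starts from the compactness and uniform decay of a
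family of solutions of \eqref{eq:limit}, and constructs a center of mass near
this family. Since $V$ may be smaller than $m_0$ outside $\Omega$, the
functional is penalized, and the penalization is later removed by decay
estimates. Critical points are counted in an invariant neighborhood of the
family, by means of a Pohozaev function, the relative category and the
cup-length of maps of pairs. The same scheme is used for fractional equations in
\cite{CG}. For the Choquard equation, Cingolani and Tanaka \cite{CT} dispense
with the penalization. In its place they construct a second deformation, which
acts on the tails of functions and is modeled on the tail minimizing operator of
\cite{BT} (see also \cite{J}). Their count again uses relative category.

Our proof replaces these constructions by three short arguments. Let $\Ie$ be
the functional of \eqref{eq:u}, and let $L$ and $E$ be the functional and the
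least energy of \eqref{eq:limit} with $a=m_0$.

First, $\Ie(u)\ge L(\zeta_\e u)$ for a cut-off function $\zeta_\e$, as soon as
the tail of $u$ is below a fixed threshold (Proposition \ref{lower}). There is
no error term, so the tail does not have to be penalized or made to tend to zero.

Second, no invariant neighborhood has to be designed. We take all the points
that can be reached from the test functions by descending to a level not below
$E-\e$. So little energy is spent on the way that these points are automatically
close to least energy solutions located near $K$ (Proposition \ref{trap}).

Third, we count critical points directly on the cylinder $[\frac12,2]\times K$
of parameters. The parameters for which the flow, after a long time, lies on
the set $\|\nabla(\zeta_\e u)\|_2^2=NE$ form a compact set $Z$. It separates the
ends of the cylinder, so the cohomology of $K$ injects into that of $Z$. If
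there were at most $k$ critical points, the pigeonhole principle would cover $Z$
by $k$ open sets on which the classes of positive degree coming from $K$ vanish.

Several ingredients are borrowed. Working near dilations of a least energy
solution goes back to \cite{JT,BJ}. The map $\Phi_\e$ and the argument of Lemma
\ref{strong} are from \cite{CJT}. So is the extension of cohomology classes to a
neighborhood of $K$, which is attributed there to Bartsch. Proposition
\ref{lower} is a nonlinear use of the IMS localization formula
\cite[Theorem 3.2]{CFKS}, and our center of mass is a truncated barycenter of
the kind used in \cite{CL}. Comparing length with loss of energy is the usual
device of quantitative deformation lemmas \cite{W}. Injecting cohomology into a
space of long trajectories, and evaluating classes at widely spaced times, are
ideas from the cup-length estimates of Floer theory \cite{Fl,H,AH}.

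Section \ref{section:2} states the classical results that we use and fixes the
constants. Section \ref{section:3} contains the lower bound and the compactness
properties of $\Ie$. Section \ref{section:4} introduces the set in which the
solutions are found. Theorem \ref{main} and Remark \ref{concen} are proved in
Section \ref{section:5}. No result of \cite{BJ,CJT} or of their sequels is used.

\section{Preliminaries}\label{section:2}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$ and put
\[
 T(u)=\|\nabla u\|_2^2,\quad \|u\|^2=T(u)+\underline V\|u\|_2^2,\quad
 q=p+1,\quad 2^*=\frac{2N}{N-2}.
\]
The space $H^1(\R^N)$ carries the norm $\|\cdot\|$, and the dual norm is denoted
in the same way. As only positive solutions are sought, we redefine $f$ to be
$0$ on $(-\infty,0]$. The functional
\[
 \Ie(u)=\frac12T(u)+\frac12\intRN V(\e x)u^2\,dx-\intRN F(u)\,dx
\]
is of class $C^1$. A nonzero critical point is nonnegative, as one sees by
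testing with its negative part. It is then positive by elliptic regularity and
the strong maximum principle, so it solves \eqref{eq:u}. Nonzero solutions of
\eqref{eq:limit} with $a>0$ are positive for the same reason.

\subsection{Limit problems}

For $a>0$ let
\[
 G_a(u)=\intRN\Bigl(F(u)-\frac a2u^2\Bigr)dx,\qquad
 L_a=\frac12T-G_a,\qquad L=L_{m_0}.
\]
We use two results of Berestycki and Lions
\cite[Proposition 1 and Theorem 2]{BL}; see also \cite{JT}. The first is the
Pohozaev identity: every solution of \eqref{eq:limit} satisfies
\begin{equation}\label{eq:poho}
 G_a(U)=T(U)/2^*,\qquad\text{that is,}\qquad L_a(U)=T(U)/N.
\end{equation}
The second is that $T$ attains its minimum on $\{G_{m_0}=1\}$ at a positive
function, and that a dilation $U_0$ of this function satisfies $L'(U_0)=0$.
(The nonlinearity in \cite{BL} is odd. This makes no difference, since replacing
$u$ by its positive part neither increases $T$ nor decreases $G_{m_0}$.) Set
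\[
 T_0=T(U_0),\qquad E=L(U_0)=T_0/N.
\]
The quotient $G_{m_0}/T^{N/(N-2)}$ is invariant under dilations, so $U_0$
maximizes it. By \eqref{eq:poho} this means that
\begin{equation}\label{eq:sharp}
 G_{m_0}(u)\le\frac{T(u)}{2^*}\Bigl(\frac{T(u)}{T_0}\Bigr)^{2/(N-2)}
 \quad\text{for all }u\in H^1(\R^N).
\end{equation}

\begin{lemma}\label{limit}
\begin{itemize}
\item[(i)] If $T(u)=T_0$, then $L(u)\ge E$.
\item[(ii)] If $U\ne0$ solves \eqref{eq:limit} with $a\ge m_0$, then
 $T(U)\ge T_0$, and the inequality is strict when $a>m_0$.
\item[(iii)] $L(U_0(\cdot/s))<E$ for all positive $s\ne1$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) is immediate from \eqref{eq:sharp}. For (ii), combine
\eqref{eq:sharp} with $T(U)/2^*=G_a(U)\le G_{m_0}(U)$, where the inequality is
strict if $a>m_0$. Finally, $L(U_0(\cdot/s))=T_0(s^{N-2}/2-s^N/2^*)$ attains its
maximum only at $s=1$.
\end{proof}

In particular, the \emph{least energy solutions} for $a=m_0$ are exactly the
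critical points $U$ of $L$ with $T(U)=T_0$.

\subsection{Estimates for the nonlinearity}

For $r\in\{q,2^*\}$ let $h_r(\xi)=\frac14\underline V+C_0|\xi|^{r-2}$. By
(f1)--(f3) we can fix $C_0$ so large that, for both values of $r$,
\begin{equation}\label{eq:f}
 |f(\xi+\xi')|\le h_r(\xi)|\xi|+h_r(\xi')|\xi'|
 \quad\text{for all }\xi,\xi'\in\R.
\end{equation}
By the H\"older and Sobolev inequalities there is $\rho>0$ such that, for both
values of $r$ and all $w\in H^1(\R^N)$,
\begin{equation}\label{eq:small}
 \intRN h_r(v)w^2\,dx\le\frac12\|w\|^2\quad\text{whenever }\|v\|_r\le3\rho.
\end{equation}
We also fix $\sigma>0$ such that $T(w)\le2\sigma$ implies $\|w\|_{2^*}\le\rho$.

\subsection{Tail and center of mass}

Choose $\theta\in C_0^\infty(\Omega)$ with $0\le\theta\le\pi/2$ and
$\theta=\pi/2$ on an open set $O\supset K$. Let $O_\e=\{x;\,\e x\in O\}$ and
\[
 \zeta_\e(x)=\sin\theta(\e x),\quad
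 \tail_\e(u)=\|u\|_{L^q(\R^N\setminus O_\e)},\quad
 \beta_\e(u)=\frac{\int_{O_\e}\e x\,u^2\,dx}{\int_{O_\e}u^2\,dx}.
\]
The map $\beta_\e$ is defined and continuous on the open set where its
denominator is positive.

\begin{lemma}\label{conv}
Suppose that $\e_n\to0$, $\e_ny_n\to x_0\in K$ and $u_n(\cdot+y_n)\to w\ne0$ in
$H^1(\R^N)$. Then $\beta_{\e_n}(u_n)$ is defined for large $n$, and
\[
 I_{\e_n}(u_n)\to L(w),\quad T(\zeta_{\e_n}u_n)\to T(w),\quad
 \tail_{\e_n}(u_n)\to0,\quad \beta_{\e_n}(u_n)\to x_0.
\]
\end{lemma}

\begin{proof}
Translate each integral by $y_n$. The coefficients are uniformly bounded, and
they converge pointwise because $\e_n(x+y_n)\to x_0\in O$. Dominated convergence
gives the result.
\end{proof}

\section{The functional $\Ie$ on functions with small tail}\label{section:3}

The following inequality takes the place of the penalization.

\begin{proposition}\label{lower}
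For small $\e>0$, every $u\in H^1(\R^N)$ with $\tail_\e(u)\le\rho$ satisfies
$\Ie(u)\ge L(\zeta_\e u)$.
\end{proposition}

\begin{proof}
Let $w=u\cos\theta(\e x)$. Differentiation gives
\[
 |\nabla u|^2=|\nabla(\zeta_\e u)|^2+|\nabla w|^2
  -\e^2|(\nabla\theta)(\e x)|^2u^2.
\]
The support of $\nabla\theta$ is a compact subset of $\Omega\setminus K$, so
$V-\e^2|\nabla\theta|^2\ge m_0\ge\underline V$ in $\Omega$ for small $\e$. Since
$\theta$ is supported in $\Omega$, we get
\[
 V-\e^2|\nabla\theta|^2\ge m_0\sin^2\theta+\underline V\cos^2\theta
 \quad\text{in }\R^N.
\]
By \eqref{eq:f} with $\xi'=0$, and since $1-\zeta_\e\le1-\zeta_\e^2$,
\[
 F(u)-F(\zeta_\e u)\le(1-\zeta_\e)h_q(u)u^2\le h_q(u)w^2.
\]
These three relations yield
\[
 \Ie(u)\ge L(\zeta_\e u)+\frac12\|w\|^2-\intRN h_q(u)w^2\,dx.
\]
As $w=0$ on $O_\e$, we conclude by \eqref{eq:small} with
$v=u\,\mathbf 1_{\R^N\setminus O_\e}$.
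\end{proof}

We turn to compactness. One lemma serves both for fixed $\e$ and for $\e\to0$.

\begin{lemma}\label{strong}
Let $V_n$ be continuous functions with $\underline V\le V_n\le\sup V$ and
$V_n\to V_\infty$ pointwise. Suppose that $u_n\wlimit u$ in $H^1(\R^N)$ and that
$-\Delta u_n+V_nu_n-f(u_n)\to0$ in $H^{-1}(\R^N)$. Then
$-\Delta u+V_\infty u=f(u)$. If in addition $\limsup\|u_n-u\|_r\le2\rho$ for
$r=q$ or for $r=2^*$, then $u_n\to u$ in $H^1(\R^N)$.
\end{lemma}

\begin{proof}
The equation for $u$ follows from Rellich's theorem. Let $w_n=u_n-u$. The
functions $|w_n|$ are bounded in $L^2\cap L^r$ and tend to $0$ in $L^2_{loc}$, so
they tend weakly to $0$ in $L^2$ and in $L^r$. Hence the integrals of $|u||w_n|$
and $h_r(u)|u||w_n|$ tend to $0$, as does that of $\nabla u\cdot\nabla w_n$.
Testing with $w_n$ and using \eqref{eq:f} and \eqref{eq:small}, we find
\[
 \|w_n\|^2\le\intRN f(u+w_n)w_n\,dx+o(1)
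 \le\intRN h_r(w_n)w_n^2\,dx+o(1)\le\frac12\|w_n\|^2+o(1).
\]
Thus $w_n\to0$.
\end{proof}

We apply the lemma in the closed set
\[
 \calN_\e=\{u\in H^1(\R^N);\ T(u)\le T_0+\sigma,\ \tail_\e(u)\le\rho\}.
\]
Since $|F(\xi)|\le h_{2^*}(\xi)\xi^2$, Sobolev's inequality gives a constant $C$,
independent of $\e$, such that
\begin{equation}\label{eq:bound}
 \tfrac14\|u\|^2\le\Ie(u)+C_0\|u\|_{2^*}^{2^*}\le\Ie(u)+C
 \quad\text{for }u\in\calN_\e.
\end{equation}

\begin{proposition}\label{PS}
Fix $\e>0$. A sequence $(u_n)\subset\calN_\e$ such that $\Ie(u_n)$ is bounded and
$\Ie'(u_n)\to0$ has a convergent subsequence.
\end{proposition}

\begin{proof}
By \eqref{eq:bound} we may assume $u_n\wlimit u$, and then
$\tail_\e(u)\le\rho$. As $O_\e$ is bounded, $u_n\to u$ in $L^q(O_\e)$. So
$\limsup\|u_n-u\|_q\le2\rho$, and Lemma \ref{strong} applies.
\end{proof}

\begin{definition}
Given $\e_n\to0$, we call $(u_n)$ a \emph{peak sequence} if each of its
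subsequences has a further subsequence along which
\[
 \e_ny_n\to x_0\in K,\qquad u_n(\cdot+y_n)\to U\ \text{ in }H^1(\R^N),
\]
for some points $y_n$ and some least energy solution $U$.
\end{definition}

A sequence at distance $o(1)$ from a peak sequence is again a peak sequence. By
Lemma \ref{conv}, and since $T(U)=T_0$, every peak sequence satisfies
\begin{equation}\label{eq:peak}
 u_n\in\operatorname{int}\calN_{\e_n}\ \text{ for large }n,\qquad
 \dist(\beta_{\e_n}(u_n),K)\to0.
\end{equation}

\begin{proposition}\label{almost}
If $\e_n\to0$, $u_n\in\calN_{\e_n}$, $I_{\e_n}(u_n)\to E$ and
$I_{\e_n}'(u_n)\to0$, then $(u_n)$ is a peak sequence.
\end{proposition}

\begin{proof}
The assumptions pass to subsequences, so it is enough to find one subsequence
with the required limits. By \eqref{eq:bound}, $(u_n)$ is bounded. If
$\|\zeta_{\e_n}u_n\|_q\to0$, then $\|u_n\|_q\le2\rho$ for large $n$, and
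\eqref{eq:f}, \eqref{eq:small} give
\[
 \|u_n\|^2\le\intRN f(u_n)u_n\,dx+o(1)\le\frac12\|u_n\|^2+o(1).
\]
This contradicts $E>0$. Now recall Lions' lemma \cite[Lemma 1.21]{W}: a bounded
sequence $(w_n)$ in $H^1(\R^N)$ with $\sup_y\int_{B(y,1)}w_n^2\to0$ tends to $0$
in $L^q(\R^N)$. Hence, along a subsequence, there are points $y_n$ for which
$\int_{B(y_n,1)}(\zeta_{\e_n}u_n)^2$ stays away from $0$. We may therefore assume
\[
 \e_ny_n\to x_0\in\supp\theta\subset\Omega,\qquad
 \tilde u_n=u_n(\cdot+y_n)\wlimit U\ne0.
\]
By Lemma \ref{strong}, $U$ solves \eqref{eq:limit} with $a=V(x_0)\ge m_0$. So
$T(U)\ge T_0$ by Lemma \ref{limit}(ii), and
\[
 T(\tilde u_n-U)=T(u_n)-T(U)+o(1)\le\sigma+o(1).
\]
By the choice of $\sigma$, Lemma \ref{strong} applies with $r=2^*$, and
$\tilde u_n\to U$ strongly. Consequently
$E=\lim I_{\e_n}(u_n)=L_a(U)=T(U)/N$. Thus $T(U)=T_0$, and Lemma \ref{limit}(ii)
forces $a=m_0$. So $x_0\in K$ and $U$ is a least energy solution.
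\end{proof}

\section{A set of expected solutions}\label{section:4}

\subsection{The map $\Phi_\e$}

Let $Q=[\frac12,2]\times K$, and define a continuous map
$\Phi_\e:Q\to H^1(\R^N)$ by
\[
 \Phi_\e(s,y)=U_0\Bigl(\frac{\,\cdot\,-y/\e}{s}\Bigr).
\]
Since $Q$ is compact, Lemma \ref{conv} shows that as $\e\to0$, uniformly on $Q$,
\begin{equation}\label{eq:Phi}
\begin{aligned}
 \Ie(\Phi_\e(s,y))&\to L(U_0(\cdot/s)),&\qquad
 T(\zeta_\e\Phi_\e(s,y))&\to s^{N-2}T_0,\\
 \tail_\e(\Phi_\e(s,y))&\to0,&
 \beta_\e(\Phi_\e(s,y))&\to y.
\end{aligned}
\end{equation}

\subsection{The set $\calX_\e$}

We say that a $C^1$ curve $\gamma:[0,b]\to H^1(\R^N)$, $b\ge0$, is
\emph{descending} if
\[
 \frac{d}{dt}\Ie(\gamma(t))\le-\frac12\|\Ie'(\gamma(t))\|\,\|\dot\gamma(t)\|.
\]
For such a curve and $t'\le t$, integration gives
\begin{equation}\label{eq:length}
 \Ie(\gamma(t'))-\Ie(\gamma(t))\ge
 \frac12\|\gamma(t)-\gamma(t')\|\,\min_{[t',t]}\|\Ie'(\gamma)\|.
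\end{equation}
Let $\calX_\e$ be the closure of the set
\[
 \{\gamma(b);\ \gamma:[0,b]\to H^1(\R^N)\text{ descending},\
 \gamma(0)\in\Phi_\e(Q),\ \Ie(\gamma(b))\ge E-\e\}.
\]

\begin{proposition}\label{trap}
If $\e_n\to0$ and $u_n\in\calX_{\e_n}$, then $(u_n)$ is a peak sequence.
\end{proposition}

\begin{proof}
After a perturbation of size $o(1)$ we may assume $u_n=\gamma_n(b_n)$, with
$\gamma_n$ as in the definition and $\gamma_n(0)=\Phi_{\e_n}(s_n,y_n)$. For all
$t\in[0,b_n]$,
\[
 E-\e_n\le I_{\e_n}(\gamma_n(t))\le I_{\e_n}(\gamma_n(0))
 =L(U_0(\cdot/s_n))+o(1).
\]
By Lemma \ref{limit}(iii), $s_n\to1$. Hence $(\gamma_n(0))$ is a peak sequence,
and the energy tends to $E$ uniformly along $\gamma_n$. Choose positive numbers
$\lambda_n\to0$ such that the energy lost along $\gamma_n$ is at most
$\lambda_n^2$.

\medskip\noindent
{\sl Step 1: If $\gamma_n([0,t_n])\subset\calN_{\e_n}$, then $(\gamma_n(t_n))$ is
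a peak sequence.}

Along the indices with $\|\gamma_n(t_n)-\gamma_n(0)\|\le\lambda_n$ there is
nothing to prove. For the other indices, let $t_n'$ be the last time before
$t_n$ at which $\gamma_n$ is at distance $\lambda_n$ from $\gamma_n(t_n)$. By
\eqref{eq:length}, the arc $\gamma_n([t_n',t_n])$ contains a point $w_n$ with
$\|I_{\e_n}'(w_n)\|\le2\lambda_n$. Proposition \ref{almost} applies to $(w_n)$,
and $\|w_n-\gamma_n(t_n)\|\le\lambda_n$.

\medskip\noindent
{\sl Step 2: Conclusion.}

By \eqref{eq:peak}, $\gamma_n$ starts in the interior of $\calN_{\e_n}$ for large
$n$. Suppose that it leaves $\calN_{\e_n}$ for infinitely many $n$, and for these
$n$ let $t_n$ be the first time at which it meets $\partial\calN_{\e_n}$. By
Step 1, $(\gamma_n(t_n))$ is a peak sequence of boundary points, which
contradicts \eqref{eq:peak}. So Step 1 applies with $t_n=b_n$ for all large $n$.
\end{proof}

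\section{Proof of Theorem \ref{main}}\label{section:5}

Let $H^*$ be Alexander--Spanier cohomology over $\F$. The cup-length $\cupl(K)$
is the largest $k\ge0$ such that some product of $k$ classes of positive degree
in $H^*(K)$ is nonzero, the empty product being $1$. Besides homotopy
invariance, we use three standard facts; see \cite[Chapter 6]{S}.
\begin{itemize}
\item[(H1)] Every class of a compact set $K\subset\R^N$ extends to a
 neighborhood of $K$.
\item[(H2)] The Mayer--Vietoris sequence is exact for a compact metric space
 written as the union of two closed subsets.
\item[(H3)] If open sets $Z_1,\dots,Z_k$ cover a compact metric space $Z$, and
 $\kappa_j\in H^*(Z)$ vanishes on $Z_j$ for each $j$, then
 $\kappa_1\smile\cdots\smile\kappa_k=0$. (The product comes from
 $H^*(Z,\bigcup_jZ_j)=0$.)
\end{itemize}
The next lemma is a familiar consequence of (H2). We write $\pi(s,y)=y$.

\begin{lemma}\label{separate}
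Let $\phi:Q\to\R$ be continuous, negative on $\{\frac12\}\times K$ and positive
on $\{2\}\times K$, and let $Z=\phi^{-1}(0)$. Then
$(\pi|_Z)^*:H^*(K)\to H^*(Z)$ is injective. In particular $Z\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $\pi^*\alpha$ vanishes on $Z$. By (H2), some $\kappa\in H^*(Q)$
restricts to $\pi^*\alpha$ on $\{\phi\ge0\}$ and to $0$ on $\{\phi\le0\}$. The
maps $y\mapsto(2,y)$ and $y\mapsto(\frac12,y)$ pull $\kappa$ back to $\alpha$ and
to $0$ respectively. They are homotopic, so $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=\cupl(K)$. By (H1) there are a neighborhood $D=\{x;\,\dist(x,K)<d\}$ and
classes $\alpha_1,\dots,\alpha_k\in H^*(D)$ of positive degree whose product is
nonzero on $K$. Fix $\e\in(0,E)$ so small that Proposition \ref{lower} holds and
\begin{itemize}
\item[(a)] $\calX_\e\subset\calN_\e$, and $\beta_\e$ is defined on $\calX_\e$
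 with values in $D$;
\item[(b)] on $Q$ we have $\Ie\circ\Phi_\e\le E+1$,
 $\tail_\e\circ\,\Phi_\e\le\rho$ and $|\beta_\e\circ\Phi_\e-\pi|<d$;
\item[(c)] if $s\in\{\frac12,2\}$ and $y\in K$, then $\Ie(\Phi_\e(s,y))<E-\e$,
 and $T(\zeta_\e\Phi_\e(s,y))-T_0$ has the sign of $s-1$.
\end{itemize}
Property (a) holds for all small $\e$ by Proposition \ref{trap} and
\eqref{eq:peak}, and (b), (c) by \eqref{eq:Phi} and Lemma \ref{limit}(iii).

On $\calX_\e$ we have $0<E-\e\le\Ie\le E+1$, so the critical points in
$\calX_\e$ solve \eqref{eq:u}. We show that there are at least $k+1$ of them.
Suppose instead that they are $u_1,\dots,u_\ell$ with $0\le\ell\le k$.

\medskip\noindent
{\sl Step 1: Neighborhoods of the critical points.}

Choose $\delta>0$ so that the open balls $B_i=B(u_i,2\delta)$ of $H^1(\R^N)$ are
disjoint and are mapped into $D$ by $\beta_\e$. Since $\calX_\e$ is closed,
Proposition \ref{PS} gives $\nu>0$ with $\|\Ie'\|\ge\nu$ on
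$\calX_\e\setminus\bigcup_iB(u_i,\delta)$. Put
\[
 A_i=\{u\in B(u_i,\delta);\ |\Ie(u)-\Ie(u_i)|<\nu\delta/4\}.
\]
Then
\begin{equation}\label{eq:return}
 \text{a descending curve in $\calX_\e$ with both ends in $A_i$ stays in $B_i$.}
\end{equation}
Indeed, it loses less energy than $\nu\delta/2$, whereas by \eqref{eq:length}
crossing the annulus $\delta\le\|u-u_i\|\le2\delta$ costs at least
$\nu\delta/2$. By Proposition \ref{PS} again, there is $\mu>0$ with
\begin{equation}\label{eq:mu}
 \|\Ie'\|\ge\mu\quad\text{on }\calX_\e\setminus\textstyle\bigcup_iA_i.
\end{equation}

\medskip\noindent
{\sl Step 2: The flow and the set $Z$.}

Normalizing a pseudo-gradient field \cite[Lemma 2.2]{W}, we obtain a locally
Lipschitz field $\calV$ on $\{\Ie'\ne0\}$ with $\|\calV(u)\|=1$ and
$\Ie'(u)\calV(u)\ge\frac12\|\Ie'(u)\|$. Take a locally Lipschitz function
$\chi:H^1(\R^N)\to[0,1]$ with
\[
 \chi=1\ \text{on }\{\Ie\ge E\}\cap\{\|\Ie'\|\ge\mu\},\qquad
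 \chi=0\ \text{on }\{\Ie\le E-\e\}\cup\{\|\Ie'\|\le\mu/2\}.
\]
The field $\chi\calV$, extended by $0$, is bounded and locally Lipschitz. Hence
\[
 \dot\eta=-\chi(\eta)\calV(\eta),\qquad\eta(0,z)=\Phi_\e(z)
\]
defines a continuous map $\eta$ on $[0,\infty)\times Q$, whose trajectories are
descending curves. A trajectory which meets $\{\Ie\le E-\e\}$ is constant, and
every other trajectory lies in $\calX_\e$. In both cases
$\tail_\e(\eta(t,z))\le\rho$, by (b) and (a) respectively.

Let $\tau=3/\mu$, $t_*=(k+1)\tau$ and
\[
 \phi(z)=T(\zeta_\e\,\eta(t_*,z))-T_0,\qquad Z=\phi^{-1}(0).
\]
By (c), the trajectories issuing from the ends of $Q$ are constant and $\phi$
satisfies the assumptions of Lemma \ref{separate}. For $z\in Z$, Proposition
\ref{lower} and Lemma \ref{limit}(i) give $\Ie(\eta(t_*,z))\ge E$. Therefore
\begin{equation}\label{eq:Z}
 \eta(t,z)\in\calX_\e,\quad E\le\Ie(\eta(t,z))\le E+1
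 \quad\text{for }z\in Z,\ t\in[0,t_*].
\end{equation}

\medskip\noindent
{\sl Step 3: $Z$ is covered by the relatively open sets}
\[
 Z_j=\{z\in Z;\ \eta(j\tau,z)\in\textstyle\bigcup_iB_i\},\qquad j=1,\dots,k.
\]
Let $z\in Z$. Its trajectory visits $\bigcup_iA_i$ during each of the $k+1$
intervals $[j\tau,(j+1)\tau]$, $0\le j\le k$. Otherwise, by \eqref{eq:mu} and
\eqref{eq:Z}, it would have unit speed on such an interval and would lose energy
at least $\mu\tau/2>1$, which \eqref{eq:Z} forbids. As $Z\ne\emptyset$, this
already excludes $\ell=0$, and so settles the case $k=0$. Since $\ell\le k$, the
same set $A_i$ is visited during two of these intervals, with indices $j'<j$. The
time $j\tau$ lies between the two visits, so $z\in Z_j$ by \eqref{eq:return}.

\medskip\noindent
{\sl Step 4: Conclusion.}

By \eqref{eq:Z} and (a), the maps $g_t=\beta_\e(\eta(t,\cdot))$,
$t\in[0,t_*]$, form a homotopy of maps $Z\to D$. By (b), $g_0$ is homotopic in
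$D$ to $\pi|_Z$ along segments. Thus
\[
 \kappa_j:=(\pi|_Z)^*(\alpha_j|_K)=g_{j\tau}^*\alpha_j .
\]
On $Z_j$ the map $g_{j\tau}$ factors through $\bigcup_iB_i$. This is a disjoint
union of open balls and has no cohomology in positive degree, so $\kappa_j$
vanishes on $Z_j$. By Step 3 and (H3), $\kappa_1\smile\cdots\smile\kappa_k=0$.
By Lemma \ref{separate}, $\alpha_1\smile\cdots\smile\alpha_k$ then vanishes on
$K$, a contradiction.

So $\calX_\e$ contains at least $k+1$ solutions $u$ of \eqref{eq:u}, and the
functions $u(\cdot/\e)$ solve \eqref{eq:v}. Their concentration is proved next.
\end{proof}

\begin{proof}[Proof of Remark \ref{concen}]
Let $\e_n\to0$, let $u_n\in\calX_{\e_n}$ be critical points of $I_{\e_n}$, and
put $v_n=u_n(\cdot/\e_n)$. By Proposition \ref{trap}, along a subsequence
$\e_ny_n\to x_0\in K$ and $w_n=u_n(\cdot+y_n)$ converges in $H^1(\R^N)$ to a
least energy solution $U$. We have $|\Delta w_n|\le C(w_n+w_n^p)$ with $p$
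subcritical, so the usual bootstrap of interior $L^r$ estimates on unit balls
bounds $(w_n)$ in $W^{1,\infty}(\R^N)$. Together with the convergence in $L^2$,
this shows that $w_n\to U$ uniformly and that $U(x)\to0$ as $|x|\to\infty$.

Let $c=(\underline V/2)^{1/2}$. By (f2) there is $R>0$ such that
$-\Delta w_n+c^2w_n\le0$ in $\{|x|>R\}$ for all large $n$. The function
$e^{-c|x|}$ is a supersolution of $-\Delta+c^2$ there, so the maximum principle
gives
\[
 w_n(x)\le Ce^{-c|x|}\quad\text{in }\R^N,
\]
with $C$ independent of $n$. Hence $w_n$ attains its maximum. Since
$\max w_n\to\max U>0$, any sequence $(z_n)$ of maximum points is bounded, and we
may assume $z_n\to z$. The corresponding maximum points $x_n=\e_n(y_n+z_n)$ of
$v_n$ tend to $x_0\in K$. Moreover
\[
 v_n(x_n+\e_n\,\cdot)=w_n(z_n+\cdot)\to U(z+\cdot)\ \text{ uniformly},\qquad
 v_n(x)\le C'e^{-c|x-x_n|/\e_n}.
\]
We have found such a subsequence for every choice of $\e_n\to0$, of solutions and
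of maximum points. It follows by contradiction that $\dist(x_\e,K)\to0$, and that
one constant $C'$ serves for all small $\e$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AH} P. Albers, D. Hein, Cuplength estimates in Morse cohomology,
J. Topol. Anal. 8 (2016), 243--272; arXiv:1310.5080.

\bibitem{AMS} A. Ambrosetti, A. Malchiodi, S. Secchi, Multiplicity results for
some nonlinear Schr\"odinger equations with potentials, Arch. Ration. Mech.
Anal. 159 (2001), 253--271.

\bibitem{BL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations. I.
Existence of a ground state, Arch. Ration. Mech. Anal. 82 (1983), 313--345.

\bibitem{BJ} J. Byeon, L. Jeanjean, Standing waves for nonlinear Schr\"odinger
equations with a general nonlinearity, Arch. Ration. Mech. Anal. 185 (2007),
185--200.

\bibitem{BT} J. Byeon, K. Tanaka, Semi-classical standing waves for nonlinear
Schr\"odinger equations at structurally stable critical points of the potential,
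J. Eur. Math. Soc. 15 (2013), 1859--1899.

\bibitem{CG} S. Cingolani, M. Gallo, On the fractional NLS equation and the
effects of the potential well's topology, Adv. Nonlinear Stud. 21 (2021), 1--40;
arXiv:2012.15665.

\bibitem{CJT} S. Cingolani, L. Jeanjean, K. Tanaka, Multiplicity of positive
solutions of nonlinear Schr\"odinger equations concentrating at a potential
well, Calc. Var. Partial Differential Equations 53 (2015), 413--439;
arXiv:1305.3685.

\bibitem{CL} S. Cingolani, M. Lazzo, Multiple semiclassical standing waves for a
class of nonlinear Schr\"odinger equations, Topol. Methods Nonlinear Anal. 10
(1997), 1--13.

\bibitem{CT} S. Cingolani, K. Tanaka, Semi-classical states for the nonlinear
Choquard equations: existence, multiplicity and concentration at a potential
well, Rev. Mat. Iberoam. 35 (2019), 1885--1924; arXiv:1708.02356.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, Schr\"odinger
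Operators, Springer, Berlin, 1987.

\bibitem{DF} M. del Pino, P. Felmer, Local mountain passes for semilinear
elliptic problems in unbounded domains, Calc. Var. Partial Differential
Equations 4 (1996), 121--137.

\bibitem{Fl} A. Floer, Cuplength estimates on Lagrangian intersections, Comm.
Pure Appl. Math. 42 (1989), 335--356.

\bibitem{FlWe} A. Floer, A. Weinstein, Nonspreading wave packets for the cubic
Schr\"odinger equation with a bounded potential, J. Funct. Anal. 69 (1986),
397--408.

\bibitem{H} H. Hofer, Lusternik--Schnirelman-theory for Lagrangian
intersections, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 465--499.

\bibitem{JT} L. Jeanjean, K. Tanaka, A remark on least energy solutions in
$\R^N$, Proc. Amer. Math. Soc. 131 (2003), 2399--2408.

\bibitem{J} S. Jin, Multi-bump standing waves for nonlinear Schr\"odinger
equations with a general nonlinearity: the topological effect of potential
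wells, arXiv:2012.00275.

\bibitem{R} P. H. Rabinowitz, On a class of nonlinear Schr\"odinger equations,
Z. Angew. Math. Phys. 43 (1992), 270--291.

\bibitem{S} E. H. Spanier, Algebraic Topology, McGraw-Hill, New York, 1966.

\bibitem{W} M. Willem, Minimax Theorems, Birkh\"auser, Boston, 1996.

\end{thebibliography}
\end{document}
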